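# The Monadic Theory of Computable Toric Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** When do finitely many toric predicates $P_1,\ldots,P_m$ give $\langle\mathbb N;<,P_1,\ldots,P_m\rangle$ a decidable MSO theory? For semialgebraic targets, we show that this happens exactly when each $P_i$ is computable. The parameters may be arbitrary real numbers, and rotations may be replaced by polynomial orbits. An almost-periodic morphic predicate can be added under a spectral condition that always holds for algebraic rotations. Without that condition the theory can be undecidable. We also determine the automatic predicates that can be combined with all computable semialgebraic toric predicates.

## 1. Introduction

Büchi [6] showed that the monadic second-order (MSO) theory of $\langle\mathbb N;<\rangle$ is decidable, and Elgot and Rabin [10] began the search for unary predicates that preserve this property. Two large classes are the effectively almost-periodic predicates of Semënov [20] and the morphic predicates of Carton and Thomas [7]. Several predicates are harder to handle: two effectively almost-periodic predicates can have an undecidable joint theory [20].

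Berthé, Karimov, Nieuwveld, Ouaknine, Vahanwala and Worrell [3] found a class whose members can be combined freely. A *toric word* records which target set is visited at each step by an orbit of a torus rotation. Their main theorem [3, Thm. 5.12] gives decidability for any number of toric words with algebraic rotations and open $\mathbb Q$-semialgebraic targets. They removed openness assuming decidability of the Skolem problem [3, Thm. 5.13], proofs of which have now appeared [2, 22]. They also asked which toric words have an effectively almost-periodic product, and whether a morphic predicate can be combined with a toric one [3, Sec. 5.3].

We work with *polynomial toric words*, which code a tuple of real polynomials modulo 1 with respect to $\mathbb R$-semialgebraic targets. Our results are as follows.

(a) **Finitely many polynomial toric words have a decidable joint MSO theory if and only if each of them is computable** (Corollary 4.4). Nothing is assumed about the coefficients of the polynomials or of the targets. In general, the theory has the same Turing degree as the words.

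(b) One may also add any almost-periodic word with a decidable theory, provided it shares no irrational frequency with the toric words. This is our main result, Theorem 4.3.

(c) For algebraic data, a single algorithm handles any number of polynomial toric words together with any almost-periodic morphic word (Theorem 5.2). Theorems 5.12 and 5.13 of [3] are the case of degree one and a constant morphic word.

(d) An automatic word can be combined with all computable polynomial toric words if and only if it is almost-periodic (Corollary 5.5).

(e) Statement (a) fails for analytic targets (Theorem 4.5). Statement (b) fails without the frequency condition, even for a strongly almost-periodic morphic word (Theorem 5.6).

The main new step is Theorem 3.2, which recovers an orbit and targets from the letters of the word. For Sturmian words, such a recovery is well known; see [17]. Once the parameters are computable, we store their polynomial relations as finite advice, an idea that we take from the treatment of power predicates in [4]. Vahanwala [21] extends the results of [3] in a different direction, to orbits perturbed by vanishing noise.

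## 2. Mathematical background

We write $\alpha(n)$ for the $n$th letter of a word, $\alpha[m,n)$ for a factor, and $\alpha\times\beta$ for the word $n\mapsto(\alpha(n),\beta(n))$. Subsets of $\mathbb N$ are identified with their characteristic words. The MSO theory of $\langle\mathbb N;<,\alpha_1,\ldots,\alpha_m\rangle$ is denoted $\mathrm{MSO}(\alpha_1,\ldots,\alpha_m)$. We use $\equiv_T$ for Turing equivalence and $\oplus$ for the join. We fix a computable injective enumeration $e_0,e_1,\ldots$ of the halting set $\mathsf{Halt}$.

A factor is *recurrent* if it occurs infinitely often. A word is *almost-periodic* if every recurrent factor occurs with bounded gaps, and *strongly* so if, in addition, every factor is recurrent. A *window function* assigns to each finite word $w$ a number $R$ such that $w$ occurs either in every factor of length $R$ or at no position beyond $R$. A computable word with a computable window function is *effectively almost-periodic*. The product of an almost-periodic word and a periodic word is almost-periodic [16].

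**Theorem 2.1** (Semënov [20]; see [16]). *There is an algorithm that decides $\mathrm{MSO}(\alpha)$, given oracles for an almost-periodic word $\alpha$ and for a window function of $\alpha$.*

A *morphic* word has the form $\mu(u)$, where $u=\lim\sigma^n(a)$ is an infinite fixed point of a non-erasing morphism $\sigma$ and $\mu$ maps letters to letters. A letter $b$ is *growing* if $|\sigma^n(b)|\to\infty$. The word is *growing morphic* if $\sigma$ can be chosen with all letters growing, and *automatic* if it can be chosen with all $\sigma(b)$ of equal length. Non-erasing morphisms preserve morphic words [1]. The MSO theory of a morphic word is decidable, uniformly in $\sigma,a,\mu$ [7].

We use additive notation: $\mathbb T=\mathbb R/\mathbb Z$, $\mathbf e(x)=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. For a field $K\subseteq\mathbb R$, a subset of $\mathbb T^d$ is *$K$-semialgebraic* if it is a Boolean combination of polynomial inequalities over $K$ in the functions $\cos2\pi x_j$ and $\sin2\pi x_j$. This agrees with [3]. We use the following standard facts [5].

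- These sets are closed under interior, closure, and images and preimages under homomorphisms of tori.
- They have finitely many components, which are $K$-semialgebraic if $K$ is real closed.
- Their boundaries are nowhere dense.
- A nowhere dense semialgebraic set lies in the zero set of a non-zero real trigonometric polynomial, and so has measure zero.

We need three results from number theory.

**Theorem 2.2** (Weyl; see [14]). *If a real polynomial $q$ has an irrational non-constant coefficient, then $\frac1H\sum_{j<H}\mathbf e(q(n+j))\to0$ as $H\to\infty$, uniformly in $n$.*

**Theorem 2.3** (unit equations; see [11]). *Let $G\le\mathbb C^\times$ be finitely generated and $c_1,\ldots,c_s\in\mathbb C^\times$. There is a finite set $E$ such that every solution of $\sum c_ix_i=0$ in $G^s$ has $x_i/x_j\in E$ for some $i\ne j$.*

The third comes from a recent preprint, and is needed only for non-open targets in Theorem 5.2. Let $\mathrm h$ be the absolute logarithmic height. For non-zero $x$ in a number field $F$, put
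$$\operatorname{rad}(x)=[F:\mathbb Q]^{-1}\sum_{\operatorname{ord}_{\mathfrak p}x\ne0}\log N\mathfrak p .$$
Then $\operatorname{rad}(xy^m)\le2\mathrm h(x)+2\mathrm h(y)$ for all $m\in\mathbb N$.

**Theorem 2.4** ([2, Thm. 2.1]). *Given $F$ and $k$, one can compute $C$ with the following property. Suppose $x_1+\cdots+x_s=0$, where $1\le s\le k$, $x_i\in F^\times$, $\mathrm h(x_i)\le kH$, and $\mathrm h(x_i/x_j)\ge H$ for $i\ne j$. Then $H\le C(1+\sum_i\operatorname{rad}(x_i))$.*

Let $K_\alpha$ be the field of real numbers computable with oracle $\alpha$. It is real closed, and is closed under $x\mapsto\cos2\pi x$ and $x\mapsto\sin2\pi x$. The next lemma is the advice argument of [4].

**Lemma 2.5.** *For $c_1,\ldots,c_k\in K_\alpha$, the first-order theory of $\langle\mathbb R;+,\cdot,<,c_1,\ldots,c_k\rangle$ is decidable with oracle $\alpha$.*

*Proof.* By quantifier elimination, it suffices to find the sign of $f(c_1,\ldots,c_k)$ for a rational polynomial $f$. The polynomials that vanish at this point form a finitely generated ideal. Store its generators and test $f$ for membership. If $f$ is not in the ideal, approximate its value until the sign is known. ∎

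## 3. Polynomial toric words

A word $\alpha\in\Sigma^\omega$ is *polynomial toric* if there are a tuple $p\in\mathbb R[x]^k$ and pairwise disjoint $\mathbb R$-semialgebraic sets $S_a\subseteq\mathbb T^k$, for $a\in\Sigma$, such that
$$p(n)\in S_{\alpha(n)}\qquad\text{for all }n\in\mathbb N.$$
Degree one gives the class $\mathcal T_{SA}$ of [3]. Concatenating tuples and taking products of targets shows that polynomial toric words are closed under products.

The *frequency space* $\operatorname{Fr}(p)$ is the $\mathbb Q$-span of $1$ and the non-constant coefficients of $p$.

### 3.1. Polynomial orbits

Call $\theta\in\mathbb R^d$ *independent* if $1,\theta_1,\ldots,\theta_d$ are linearly independent over $\mathbb Q$. We allow $d=0$. For such $\theta$ and $D\ge1$, the *standard orbit* is
$$\Theta(n)=\left(\tbinom n1\theta,\ldots,\tbinom nD\theta\right)\in(\mathbb T^d)^D .$$
It is the orbit of $0$ under $\Phi(x_1,\ldots,x_D)=(x_1+\theta,\,x_2+x_1,\ldots,x_D+x_{D-1})$.

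**Lemma 3.1.**

(a) *Every tuple $p$ satisfies $p(n)=A\Theta(n)+c_{n\bmod L}$ modulo 1, for some $L\ge1$, some integer matrix $A$, and some standard orbit with all $\theta_i\in\operatorname{Fr}(p)$. Here each $c_r-p(0)$ is rational.*

(b) *For every standard orbit, every residue class $r$ modulo $L$, and every Riemann integrable $f$, uniformly in $n$,*
$$\frac1H\sum_{\substack{n\le j<n+H\\ j\equiv r\ (\mathrm{mod}\ L)}}f(\Theta(j))\longrightarrow\frac1L\int f .$$

(c) *If $g$ is a non-zero trigonometric polynomial, then $g(\Theta(n))=0$ for only finitely many $n$.*

(d) *If the $\mathbf e(\theta_i)$ and the coefficients of $g$ are given algebraic numbers, then a bound on these $n$ can be computed.*

*Proof.* (a) Expand $p-p(0)$ in the polynomials $\binom nj$. Choose a basis $1,\theta_1,\ldots,\theta_d$ of $\operatorname{Fr}(p)$, scaled so that all coefficients lie in $\mathbb Q+\sum\mathbb Z\theta_i$. The rational part is periodic modulo 1.

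(b) For non-zero $k\in\mathbb Z^{dD}$, the polynomial $j\mapsto k\cdot\Theta(Lj+r)$ is non-constant and has an irrational leading coefficient. Theorem 2.2 therefore gives the claim for characters. The general case follows by approximation from above and below.

(c) Write $g(x)=\sum c_k\mathbf e(k\cdot x)$. By Theorem 2.3, at every zero $n$ one of the numbers $\mathbf e((k-k')\cdot\Theta(n))$ with $k\ne k'$ lies in a fixed finite set. Now $(k-k')\cdot\Theta(n)=\sum r_i(n)\theta_i$ for integer-valued polynomials $r_i$, not all constant. By independence, the class of this number modulo 1 determines every $r_i(n)$. This leaves finitely many $n$.

(d) We use induction on the number of terms. A single term has no zeros. Otherwise, split each frequency $k$ into blocks $k_1,\ldots,k_D\in\mathbb Z^d$, and let $j$ be the last block in which the frequencies do not all agree. After dividing by a character, we may assume that all later blocks vanish. Collecting terms according to $k_j$ gives
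$$g(\Theta(n))=\sum_\kappa x_\kappa,\qquad x_\kappa=g_\kappa(\Theta(n))\,\mathbf e(\kappa\cdot\theta)^{\binom nj}.$$
Each $g_\kappa$ is non-zero, has fewer terms than $g$, and depends only on the first $j-1$ blocks. Beyond a computable bound, $g_\kappa(\Theta(n))$ is therefore non-zero, and its height is $O(n^{j-1})$. Hence $\mathrm h(x_\kappa)=O(n^j)$ and $\operatorname{rad}(x_\kappa)=O(n^{j-1})$.

For $\kappa\ne\kappa'$, the number $\mathbf e((\kappa-\kappa')\cdot\theta)$ is not a root of unity. So $\mathrm h(x_\kappa/x_{\kappa'})\ge cn^j$ for some $c>0$ and all large $n$. All the constants are computable, and Theorem 2.4 with $H=cn^j$ bounds the zeros. ∎

### 3.2. Recovering the parameters

A computable word can have a presentation with non-computable parameters. The next theorem replaces an arbitrary presentation by one whose parameters are computable from the word.

**Theorem 3.2.** *Let $\alpha$ be a polynomial toric word generated by $p$. There exist integers $N,L$, a standard orbit $\Theta$ with all $\theta_i\in K_\alpha\cap\operatorname{Fr}(p)$, and, for each $r\in\mathbb Z/L\mathbb Z$, pairwise disjoint open $K_\alpha$-semialgebraic sets $(U_{r,a})_{a\in\Sigma}$, such that*
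$$\Theta(n)\in U_{n\bmod L,\,\alpha(n)}\qquad\text{for all }n\ge N.$$

*Proof.* **Step 1: open targets.** Apply Lemma 3.1(a), and let $V_{r,a}$ be the interior of $\{x:Ax+c_r\in S_a\}$. By Lemma 3.1(c), the orbit visits the boundaries of the latter sets finitely often. So there is $N$ with
$$\Theta(n)\in V_{n\bmod L,\,\alpha(n)}\qquad(n\ge N).\tag{1}$$
For fixed $r$, the sets $V_{r,a}$ are disjoint. Their union is dense by Lemma 3.1(b), and their indicator functions are Riemann integrable.

**Step 2: the frequencies that affect the word are computable.** Suppose that the $k$th Fourier coefficient of the indicator of $V_{r,a}$ is non-zero. We claim that the real polynomial $q=k\cdot\Theta$ has coefficients in $K_\alpha$.

Let $b(j)=1$ if $j\equiv r\pmod L$ and $\alpha(j)=a$, and let $b(j)=0$ otherwise. For a real polynomial $q'$ of degree at most $D$ with $q'(0)=0$, put
$$M_n(q')=\frac1H\sum_{j=n}^{n+H-1}b(j)\,\mathbf e(-q'(j)).$$
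By (1) and Lemma 3.1(b), $M_n(q)$ tends to a non-zero limit as $H\to\infty$, uniformly in $n\ge N$. We can therefore fix $H$, $\zeta\in\{\pm1,\pm i\}$ and $\varepsilon>0$ such that $\operatorname{Re}\zeta M_n(q)\ge\varepsilon$ for all $n\ge N$. Identifying polynomials with their coefficient vectors, let
$$\mathcal C=\{q'\in\mathbb R^D:\operatorname{Re}\zeta M_n(q')\ge0\text{ for all }n\ge N\}.$$

We show that $q$ is isolated in $\mathcal C$. Let $\rho=q'-q\ne0$, and let $t>0$ be least with $|\rho(t)|=1/2$. Then $t\to\infty$ as $q'\to q$. The polynomial $x\mapsto\rho(tx)$ is bounded by $1/2$ on $[0,1]$, so its derivative on $[0,2]$ is bounded in terms of $D$ alone. For large $t$, it follows that $\rho(j)=\pm\frac12+O(H/t)$ whenever $t\le j\le t+H$. With $n=\lceil t\rceil$ we get
$$M_n(q')=-M_n(q)+O(H/t).$$
Thus $q'\notin\mathcal C$ when $q'$ is close enough to $q$.

Fix a closed rational box that meets $\mathcal C$ exactly in $q$. With oracle $\alpha$, we can enumerate open rational boxes whose union is the complement of $\mathcal C$. By compactness, finitely many of them eventually cover the fixed box except for a set of any prescribed small diameter. This computes $q$ and proves the claim.

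**Step 3: removing the other frequencies.** Let $\Lambda\le\mathbb Z^{dD}$ be generated by all $k$ as in Step 2, for all $r$ and $a$. A basis $k_1,\ldots,k_s$ of $\Lambda$ defines an open surjection
$$\pi:\mathbb T^{dD}\to\mathbb T^s,\qquad x\mapsto(k_1\cdot x,\ldots,k_s\cdot x).$$
The tuple $p'=(k_1\cdot\Theta,\ldots,k_s\cdot\Theta)$ has coefficients in $K_\alpha\cap\operatorname{Fr}(p)$.

For $y\in\ker\pi$, the indicators of $V_{r,a}+y$ and $V_{r,a}$ have the same Fourier coefficients, so they agree almost everywhere. For $a'\ne a$, the open set $(V_{r,a}+y)\cap V_{r,a'}$ is therefore null, hence empty. Consequently, for fixed $r$, the open semialgebraic sets $W_{r,a}=\pi(V_{r,a})$ are disjoint. Their union is dense, and $p'(n)\in W_{n\bmod L,\alpha(n)}$ for $n\ge N$.

**Step 4: computable targets.** Fix $r$. Let $B$ be the set of points lying in the closures of at least two of the $W_{r,a}$. It is closed and semialgebraic. It is also nowhere dense, because it misses every $W_{r,a}$.

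The closures of the $W_{r,a}$ cover $\mathbb T^s$. Hence a connected open set meets $B$ exactly when it meets two of the $W_{r,a}$. By density of the orbit, this happens exactly when it contains points $p'(n),p'(n')$ with
$$n,n'\ge N,\qquad n\equiv n'\equiv r\pmod L,\qquad\alpha(n)\ne\alpha(n').$$
So we can enumerate, with oracle $\alpha$, the open rational boxes that meet $B$. Starting from any such box, we can compute a sequence of such boxes, each with closure inside the previous one, whose diameters tend to zero. Thus the points of $B$ with coordinates in $K_\alpha$ are dense in $B$.

Some non-zero real trigonometric polynomial vanishes on $B$. Among trigonometric polynomials of at most that degree, vanishing on $B$ is equivalent to vanishing at its $K_\alpha$-points. This is a homogeneous linear system over $K_\alpha$ with a non-zero real solution. It therefore has a non-zero solution $g$ with coefficients in $K_\alpha$.

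Each component of $\{g\ne0\}$ is open and $K_\alpha$-semialgebraic. It misses $B$, so it meets exactly one $W_{r,a}$. It follows that the closure of $W_{r,a}$ is the union of the closures of the components that meet $W_{r,a}$. Let $W'_{r,a}$ be the interior of this closure. The sets $W'_{r,a}$ are open and $K_\alpha$-semialgebraic, they are disjoint for fixed $r$, and $W'_{r,a}\supseteq W_{r,a}$.

Finally, apply Lemma 3.1(a) to $p'$, replace $L$ by a common multiple of the two moduli, and pull the $W'_{r,a}$ back to the new standard orbit. Since $p'(0)=0$, the translations involved are rational. The resulting sets $U_{r,a}$ have the required properties. ∎

## 4. Almost-periodic words

### 4.1. Products with polynomial orbits

Let $\beta$ be almost-periodic. Let $X_\beta$ be the space of two-sided infinite words all of whose factors are recurrent factors of $\beta$. With the shift $T$, this is a *minimal* system: it has no proper non-empty closed invariant subset. Define
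$$\operatorname{Eig}(\beta)=\{\eta\in\mathbb R: F\circ T=F+\eta\text{ for some continuous }F:X_\beta\to\mathbb T\}.$$
The next two lemmas follow Furstenberg's analysis of skew products [12].

**Lemma 4.1.** *Let $(Z,T)$ be a compact minimal system, $G$ a compact abelian group, and $\phi:Z\to G$ continuous. Let $Y$ be a minimal subset of $Z\times G$ under $(z,g)\mapsto(Tz,g+\phi(z))$. Then every fibre of $Y$ over $Z$ is a coset of the closed subgroup $G_Y=\{g:Y+g=Y\}$.*

*Proof.* The set $Y$ projects onto $Z$ by minimality. Each translate $Y+g$ is also minimal, so it either equals $Y$ or is disjoint from $Y$. ∎

**Lemma 4.2.** *Let $\beta$ be almost-periodic, and put $\beta'(n)=(\beta(n),n\bmod L)$. Let $\Theta$ be a standard orbit such that $k\cdot\theta\notin\operatorname{Eig}(\beta)$ for all non-zero $k\in\mathbb Z^d$. If $v$ is a recurrent factor of $\beta'$ and $U\subseteq\mathbb T^{dD}$ is open and non-empty, then*
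$$\{n:v\text{ occurs in }\beta'\text{ at }n,\text{ and }\Theta(n)\in U\}$$
*is infinite and has bounded gaps.*

*Proof.* The word $\beta'$ is almost-periodic, and $Y_0=X_{\beta'}$ is a minimal subset of $X_\beta\times\mathbb Z/L\mathbb Z$. Suppose that $F$ witnesses $\eta\in\operatorname{Eig}(\beta')$. Then $y\mapsto\sum_{g\in G_{Y_0}}F(y+g)$ descends to a continuous function on $X_\beta$, so $|G_{Y_0}|\,\eta\in\operatorname{Eig}(\beta)$. Hence $k\cdot\theta\notin\operatorname{Eig}(\beta')$ for all $k\ne0$.

Let $Z_j=X_{\beta'}\times(\mathbb T^d)^j$. We write $T$ also for the map that acts on $Z_j$ by the shift and the first $j$ blocks of $\Phi$. We prove by induction that $Z_j$ is minimal, starting from $Z_0=X_{\beta'}$.

Suppose that $Z_{j-1}$ is minimal and that $Y\subsetneq Z_j$ is minimal. By Lemma 4.1, some non-zero $k\in\mathbb Z^d$ annihilates $G_Y$. The rule $F(z)=k\cdot x_j$ for $(z,x_j)\in Y$ defines a function on $Z_{j-1}$ with closed graph, so $F$ is continuous.

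If $j=1$, then $F\circ T=F+k\cdot\theta$, which we have excluded. If $j\ge2$, then $F(Tz)=F(z)+k\cdot x_{j-1}$. Obtain $z'$ from $z$ by adding $k/(2n\,k\cdot k)$ to the last block $x_{j-1}$. This translation commutes with $T$, so
$$F(T^nz')-F(T^nz)=F(z')-F(z)+\tfrac12 .$$
By uniform continuity, both differences tend to $0$ as $n\to\infty$. This contradiction completes the induction.

Now suppose that the set in the statement misses arbitrarily long intervals, with centres $n_i\to\infty$. A limit point of the pairs ($\beta'$ shifted by $n_i$, $\Theta(n_i)$) lies in $Z_D$. Its orbit misses the non-empty open set $\{x:x[0,|v|)=v\}\times U$, contrary to minimality. ∎

### 4.2. MSO decidability

**Theorem 4.3.** *Let $\alpha_1,\ldots,\alpha_m$ be polynomial toric words, and let $p$ be the concatenation of their generating tuples. Let $\beta$ be an almost-periodic word such that*
$$\operatorname{Eig}(\beta)\cap\operatorname{Fr}(p)\subseteq\mathbb Q.\tag{2}$$
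*Then $\beta\times\alpha_1\times\cdots\times\alpha_m$ is almost-periodic, and*
$$\mathrm{MSO}(\beta,\alpha_1,\ldots,\alpha_m)\equiv_T\mathrm{MSO}(\beta)\oplus\alpha_1\oplus\cdots\oplus\alpha_m .$$

*Proof.* The left side clearly computes the right side. For the converse, we work with the right side as an oracle.

Apply Theorem 3.2 to $\alpha=\alpha_1\times\cdots\times\alpha_m$. For $k\ne0$, the number $k\cdot\theta$ is irrational and lies in $\operatorname{Fr}(p)$. By (2), Lemma 4.2 applies. Let $\beta'$ be as in that lemma. It is MSO-definable from $\beta$, so we can decide $\mathrm{MSO}(\beta')$. We compute a window function for $\gamma=\beta'\times\alpha$.

Let $w=v\times y$ be a non-empty finite word over the alphabet of $\gamma$, and let $r$ be the residue recorded in its first letter. Put
$$U_w=\bigcap_{i<|w|}\Phi^{-i}(U_{r+i,\,y(i)}).$$
For $n\ge N$, the word $w$ occurs in $\gamma$ at $n$ if and only if $v$ occurs in $\beta'$ at $n$ and $\Theta(n)\in U_w$.

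Call $w$ *admissible* if $v$ is recurrent and $U_w\ne\emptyset$. All the sets $U_w$ are effectively definable over one finite tuple from $K_\alpha$. Admissibility is therefore decidable by Lemma 2.5.

If $w$ is not admissible, we can bound its occurrences: by $N$ when $U_w=\emptyset$, and using $\mathrm{MSO}(\beta')$ otherwise. If $w$ is admissible, it recurs with bounded gaps by Lemma 4.2. Thus $\gamma$ is almost-periodic, and its recurrent factors are the admissible words. Its image $\beta\times\alpha$ is almost-periodic as well.

For admissible $w$, search for $R$ such that every admissible word of length $R$ contains $w$; this standard step is also used in [21]. Then compute $N'$ beyond which no inadmissible word of length $R$ occurs. Every factor of $\gamma$ of length $N'+R+1$ contains $w$. We have computed a window function, and Theorem 2.1 finishes the proof. ∎

Taking $\beta$ constant answers the first question of [3] for all semialgebraic targets.

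**Corollary 4.4.** *For polynomial toric words $\alpha_1,\ldots,\alpha_m$, the following are equivalent.*

(a) *Each $\alpha_i$ is computable.*

(b) *The word $\alpha_1\times\cdots\times\alpha_m$ is effectively almost-periodic.*

(c) *$\mathrm{MSO}(\alpha_1,\ldots,\alpha_m)$ is decidable.*

The decision procedure uses finite advice about the words, and this is unavoidable. Given a machine, let $\theta=2^{-s-2}$ if it halts at step $s$, and $\theta=0$ if it never halts. We can write down a program for the coding of $n\theta$ by $[0,\frac12)$ and $[\frac12,1)$. This word is constant exactly when the machine does not halt.

### 4.3. Analytic targets

Corollary 4.4 does not extend to the open targets considered in [3], even when their boundaries are analytic. Below, $\{x\}$ denotes the fractional part.

**Theorem 4.5.** *Let $(\theta_1,\theta_2)$ be computable and independent. There is a computable real-analytic $g:\mathbb T\to(0,\frac12)$ such that the predicates*
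$$A_1=\{n:\{n\theta_1\}<\tfrac12\},\quad A_2=\{n:\{n\theta_2\}<\tfrac12\},\quad A_3=\{n:\{n\theta_2\}<g(n\theta_1)\}$$
*are computable and $\langle\mathbb N;<,A_1,A_2,A_3\rangle$ has an undecidable first-order theory. The orbit avoids the boundaries of the targets for all $n\ge1$.*

*Proof.* Put $x_s=\{s\theta_1\}$, and let $s_0<s_1<\cdots$ list the indices with $0<x_s<\frac18$. Start from $g_0(x)=\frac14+\frac18\sin2\pi x$. At stage $s\ge1$, put $g_s=g_{s-1}+f_s$, where $f_s$ is a real trigonometric polynomial with the following properties.

- We have $|f_s|,|f_s'|<2^{-s-4}$ on the strip $|\operatorname{Im}x|\le1$.
- The number $y_s=g_s(x_s)$ equals $\{j_s\theta_2\}$ for some natural number $j_s\ne s$.
- Let $1\le i<s$. If $i=s_e$ for some $e\in\{e_0,\ldots,e_s\}$, then $0<f_s(x_i)<2^{-s}|y_i-\{i\theta_2\}|$. Otherwise $f_s(x_i)=0$.

We find $f_s$ effectively by interpolating sufficiently small values at the distinct points $x_1,\ldots,x_s$, using density of the $\{j\theta_2\}$.

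The limit $g$ is analytic, takes values in $(0,\frac12)$, and increases strictly on $[0,\frac18]$. For $i\ge1$, the numbers $g(x_i)$ and $y_i$ lie strictly on the same side of $\{i\theta_2\}$. So $A_3$ is computable and the orbit avoids the graph of $g$.

Let $s=s_e$, and consider the sentence stating that some $n\ge\max(s,j_s)$ satisfies
$$n\in A_1,\qquad n-s\notin A_1,\qquad n-j_s\in A_2,\qquad n\in A_3 .$$
These conditions say that $\{n\theta_1\}<x_s$ and $y_s\le\{n\theta_2\}<g(n\theta_1)$. By density and monotonicity, the sentence holds exactly when $g(x_s)>y_s$, that is, when $e\in\mathsf{Halt}$. ∎

## 5. Morphic words

### 5.1. Almost-periodic morphic words

For primitive substitutions the following lemma is classical; see Host [13].

**Lemma 5.1.** *If $\beta$ is almost-periodic and morphic, then $\operatorname{Eig}(\beta)$ consists of algebraic numbers. If $\beta$ is also automatic, then $\operatorname{Eig}(\beta)\subseteq\mathbb Q$.*

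*Proof.* Write $\beta=\mu(u)$ with $u=\sigma(u)$, and let $\eta\in\operatorname{Eig}(\beta)$. If $u$ has arbitrarily long factors without growing letters, then it contains all powers of some non-empty word [9]. In that case $X_\beta$ is a periodic orbit and $\eta\in\mathbb Q$.

Otherwise $u$ has a recurrent factor $bvb$ with $b$ growing. Every $\mu(\sigma^n(bvb))$ is then recurrent in $\beta$. Put $r_n=|\sigma^n(bv)|$. Centring at the two copies of $\mu(\sigma^n(b))$ gives points $x_n,T^{r_n}x_n\in X_\beta$ whose distance tends to zero. By uniform continuity, $\|r_n\eta\|\to0$.

The sequence $r_n$ satisfies a linear recurrence over $\mathbb Z$. For large $n$, the integers $z_n$ nearest to $r_n\eta$ satisfy the same recurrence. So both sequences are eventually exponential polynomials with algebraic coefficients. As $r_n\to\infty$, it has a term $cn^k\lambda^n$ with $c\ne0$ and $|\lambda|\ge1$. This term must cancel in $\eta r_n-z_n$, which tends to zero. Hence $\eta c$, and therefore $\eta$, is algebraic.

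If every $\sigma(b)$ has length $k$, the recurrence is $r_{n+1}=kr_n$. Then $z_n/r_n$ is eventually constant, and equal to $\eta$. ∎

Call a polynomial toric word *algebraic* if its targets are $\mathbb Q$-semialgebraic and $\mathbf e(c)$ is algebraic for every coefficient $c$ of $p$. It is presented by the targets and the numbers $\mathbf e(c)$.

**Theorem 5.2.** *There is an algorithm that, given an almost-periodic morphic word $\beta$, algebraic polynomial toric words $\alpha_1,\ldots,\alpha_m$, and an MSO sentence, decides whether the sentence holds in $\langle\mathbb N;<,\beta,\alpha_1,\ldots,\alpha_m\rangle$.*

*Proof.* For $c\in\operatorname{Fr}(p)$, the number $\mathbf e(c)$ is algebraic. By the Gelfond–Schneider theorem, $c$ is rational or transcendental. Lemma 5.1 now gives (2).

It remains to remove the advice from the proof of Theorem 4.3. The multiplicative relations among given algebraic numbers can be computed [15], so the construction in Lemma 3.1(a) is effective. Use the orbit and the sets $V_{r,a}$ of (1) in place of those given by Theorem 3.2. These are effectively defined over the real algebraic numbers, so Tarski's algorithm replaces Lemma 2.5.

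If the original targets are open, we can take $N=0$. In general, Lemma 3.1(d) computes $N$. Finally, $\mathrm{MSO}(\beta)$ is uniformly decidable [7]. ∎

### 5.2. Morphic words that are not almost-periodic

**Lemma 5.3.** *Let $\beta$ be growing morphic, and let $\mathcal G$ be the set of distances between consecutive occurrences of a word $w$ in $\beta$. Then $|\mathcal G\cap[x,2x)|$ is bounded independently of $x$.*

*Proof.* The word $n\mapsto u[n,n+|w|)$ is fixed by the induced substitution on blocks, whose letters are again growing. We may therefore assume that the occurrences of $w$ are the positions of certain *marked* letters in $u$. Replace $\sigma$ by a power so that, for every $a$, we have $|\sigma(a)|\ge2$ and the set of letters in $\sigma^n(a)$ is the same for all $n\ge1$.

Call $a$ *live* if $\sigma(a)$ contains a marked letter. Equivalently, $\sigma(a)$ contains a live letter. For live $a$, write $\sigma(a)=v_a\phi(a)\cdots$, where $\phi(a)$ is the first live letter. After taking a further power, $\phi$ is idempotent, and so is the analogous map for the last live letter.

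Let $f_n(a)$ and $l_n(a)$ count the letters before the first, and after the last, marked letter of $\sigma^n(a)$. For $n\ge2$,
$$f_n(a)=|\sigma^{n-1}(v_a)|+\sum_{i=1}^{n-2}|\sigma^i(v_{\phi(a)})|+f_1(\phi(a)).$$
Thus $f_n(a)$ has the form $c+t_n$ with $t_{n+1}\ge2t_n\ge0$. The same holds for $l_n(a)$.

Given two consecutive marked positions, take the least $n\ge0$ for which they lie in one block $\sigma^{n+1}(a)$ of $u=\sigma^{n+1}(u)$. For $n\le1$ their distance is bounded. For $n\ge2$ it equals $l_n(b)+|\sigma^n(v)|+f_n(b')+1$, where $bvb'$ is a factor of $\sigma(a)$. So $\mathcal G$ is covered by finitely many sequences of the form $c+t_n$ above. Each takes boundedly many values in $[x,2x)$. ∎

For irrational $\theta\in(0,1)$, let $\mathbf s_\theta(n)=\lfloor(n+1)\theta\rfloor-\lfloor n\theta\rfloor$. This Sturmian word belongs to $\mathcal T_{SA}$. Its factor of length $\ell$ at $n$ determines which of the arcs cut out by $0,-\theta,\ldots,-\ell\theta$ contains $n\theta$.

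**Theorem 5.4.** *If $\beta$ is growing morphic and not almost-periodic, then there are computable irrationals $\theta_1,\theta_2$ such that $\langle\mathbb N;<,\beta,\mathbf s_{\theta_1},\mathbf s_{\theta_2}\rangle$ has an undecidable first-order theory.*

*Proof.* Choose $w$ for which $\mathcal G$ is infinite. This set is decidable by [7]. Put $W_j=\mathcal G\cap[Q^{j-1},Q^j)$ for $j\ge1$. By Lemma 5.3, all $|W_j|$ are bounded by some $m=O(\log Q)$, so we can fix an integer $Q>4m+2$. Put
$$\delta=\tfrac12Q^{-2},\qquad\varepsilon_s=2^{-e_s-3}\delta .$$
Compute indices $2\le i_0<i_1<\cdots$ and elements $d_s\in W_{i_s}$ such that $Q^{2-i_{s+1}}\le\varepsilon_sQ^{-i_s-3}$. Let $G_s=W_{i_s-1}\cup\cdots\cup W_{i_s+2}$.

*Construction of $\theta_1$.* We use the nested-interval method for lacunary sequences; compare [18]. We build closed intervals $I_j\subseteq[0,1]$ of length $Q^{-j}$, choosing $I_{j+1}$ among the $Q$ equal parts of $I_j$.

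Suppose that $j$ lies in none of the intervals $[i_s-1,i_s+2]$. For $d\in W_j$, the set $\{x:\|dx\|<\delta\}$ is a union of open intervals of length at most $Q^{-j-1}$. At most two of these meet $I_j$, so the set meets at most four parts. As $Q>4m+2$, some part avoids all these sets, as well as the next number in a fixed enumeration of $\mathbb Q$. Choose such a part.

For $j=i_s-1$, the interval $I_j$ contains a multiple of $1/d_s$. Keep this point in the next four intervals. The limit $\theta_1$ is a computable irrational, and
$$\|d_s\theta_1\|\le Q^{-3}\le\delta/2,\qquad\|d\theta_1\|\ge\delta\quad\text{for }d\in\mathcal G\setminus\textstyle\bigcup_sG_s .$$

*Construction of $\theta_2$.* We build nested closed rational intervals $J_s$ with $|J_s|\ge Q^{2-i_s}$, starting from $J_0=[0,1]$. Thus $d|J_s|\ge1$ for all $d\in G_s$. Consider
$$\psi_s(y)=\min_{d\in G_s}\max(\|d\theta_1\|,\|dy\|).$$
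At a multiple of $1/d_s$ in $J_s$ we have $\psi_s\le\delta/2$. Each condition $\|dy\|<\delta$ holds on at most a fraction $4\delta$ of $J_s$, and $16m\delta<1$. So $\psi_s\ge\delta$ somewhere in $J_s$, and hence $\psi_s$ takes the value $\delta-2\varepsilon_s$ on $J_s$.

The function $\psi_s$ is $Q^{i_s+2}$-Lipschitz. By search we can therefore find $J_{s+1}\subseteq J_s$ of length $\varepsilon_sQ^{-i_s-3}$ that avoids the $s$th rational, and on which $\delta-3\varepsilon_s<\psi_s<\delta-\varepsilon_s$. Let $\theta_2$ be the limit.

*The reduction.* Put $\nu(d)=\max(\|d\theta_1\|,\|d\theta_2\|)$. Given $e$, let $\varepsilon=2^{-e-3}\delta$. By inspecting long factors of the two Sturmian words, we can construct a first-order formula $\chi(x,y)$ that holds when $\nu(y-x)\le\delta-\varepsilon$ and fails when $\nu(y-x)\ge\delta-\varepsilon/2$.

As $\varepsilon_s\to0$, only finitely many $d\in\mathcal G$ satisfy $\nu(d)<\delta-\varepsilon/2$. With an oracle for the theory, we can thus find $B$ such that $\chi$ fails for all consecutive occurrences of $w$ at distance greater than $B$. If $e=e_s$, then some $d\in G_s$ has $\nu(d)<\delta-\varepsilon$, so $Q^{i_s-2}\le B$. This bounds $s$, and so decides whether $e\in\mathsf{Halt}$. ∎

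Theorem 4.3, Lemma 5.1 and Theorem 5.4 together settle the automatic case.

**Corollary 5.5.** *An automatic word $\beta$ is almost-periodic if and only if $\mathrm{MSO}(\beta,\alpha_1,\ldots,\alpha_m)$ is decidable for all computable polynomial toric words $\alpha_1,\ldots,\alpha_m$.*

### 5.3. Shared frequencies

One might expect Corollary 5.5 to hold for all morphic words. It does not, because condition (2) cannot be dropped. The counterexample uses Rauzy's geometric representation of a substitution [19] and the numeration of Dumont and Thomas [8].

**Theorem 5.6.** *There exist a strongly almost-periodic morphic predicate $P$ and computable predicates $A_0,\ldots,A_3\in\mathcal T_{SA}$ such that $\langle\mathbb N;<,P,A_0,\ldots,A_3\rangle$ has an undecidable first-order theory.*

*Proof.* **Step 1: geometry.** Let $u$ be the fixed point of the primitive substitution
$$\sigma:\quad a\mapsto aaabbc,\qquad b\mapsto aabbc,\qquad c\mapsto abc .$$
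Its characteristic polynomial $x^3-6x^2+5x-1$ is irreducible, with roots $\lambda>1>\lambda_1>\lambda_2>0$. For a finite word $w$, put
$$w^\star=\big(\lambda|w|-|\sigma(w)|,\ \lambda^2|w|-|\sigma^2(w)|\big)\in\mathbb R^2 .$$
This map is additive under concatenation. Writing $|\sigma^n(w)|=c_0\lambda^n+c_1\lambda_1^n+c_2\lambda_2^n$ gives
$$w^\star=\sum_{j=1,2}c_j(\lambda-\lambda_j)\,(1,\lambda+\lambda_j).$$
For $w=a$, the $c_j$ are conjugate and non-zero. So $a^\star=g_1+g_2$, where $g_j$ is a non-zero algebraic multiple of $(1,\lambda+\lambda_j)$. Write vectors as $x=x'g_1+x''g_2$, with norm $|x|=\max(|x'|,|x''|)$. The linear contraction $h$ given by $hg_j=\lambda_jg_j$ satisfies $\sigma(w)^\star=h(w^\star)$.

Put $n^\star=u[0,n)^\star$ and $\eta=(\lambda,\lambda^2)$. Then $n^\star\equiv n\eta\pmod{\mathbb Z^2}$. Every non-empty prefix of $u$ is the image of a shorter prefix followed by a word of bounded length. Hence $|n^\star|\le R$ for some constant $R$.

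The closure $\mathcal R$ of $\{n^\star:n\in\mathbb N\}$ is compact and maps onto $\mathbb T^2$, so it has interior by Baire's theorem. Let $\mathcal R(v)$ be the closure of $\{n^\star:v\text{ occurs at }n\}$. The image of every letter under $\sigma^2$ begins with $aaa$, so $\mathcal R(aaa)\supseteq h^2\mathcal R$ also has interior. Choose an occurrence $n_0\ge1$ of $aaa$ with $n_0^\star$ in this interior. Put $y_j=n_0^\star+j\,a^\star$ for $j=0,1,2$.

Then $y_2$ is interior to $\mathcal R(a)$. Choose $0<r<\frac14$ such that $\mathcal R(a)$ contains the ball of radius $r$ about $y_2$. Choose $M$ with $|\sigma^M(a)|>n_0+2$ and $\lambda_1^MR<r/4$. Put $\tau=\sigma^M$ and $t=h^M$.

Let $\Pi=(0,\frac1{16})\times(-\frac1{16},0)$, in the standard coordinates. The two standard coordinates of $g_1$ are non-zero and have the same sign. So there is $C$ such that $|x'|\le C|x''|$ for all $x\in4\Pi$. Choose $k$ such that $(\lambda_1/\lambda_2)^{Mk}>4RC$ and $t^k$ maps the ball $|x|\le2R$ into $(-\frac12,\frac12)^2$.

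**Step 2: the predicate $P$.** As $u=\tau(u)$, every position $n$ has some offset $j$ in the block $\tau(u(\hat n))$ of a unique *parent* $\hat n$. Define the *digits* of $n$ by
$$d_0(n)=(u(\hat n),j),\qquad d_{i+1}(n)=d_i(\hat n).$$
They are eventually $(a,0)$. The *value* of a digit $(x,j)$ is $\tau(x)[0,j)^\star$, so that
$$n^\star=\operatorname{val}(d_0(n))+t\,\hat n^\star,\qquad|t\,\hat n^\star|<r/4.\tag{3}$$
For $j=0,1,2$, the digit $\underline j=(a,n_0+j)$ has value $y_j$. Every position carrying $a$ has a child with digit $\underline j$, and this child also carries $a$.

Let $\mathcal D$ be the set of digits whose value is at distance less than $r$ from $y_2$. It contains neither $\underline0$ nor $\underline1$. Let $P$ consist of those $n$ whose digit sequence has a prefix in
$$\underline0^{\,k}\{\underline0,\underline1\}^*\mathcal D .$$

Take a finite automaton for this condition. Label $n$ by $u(n)$ and by the set of states from which the digit sequence of $n$ is accepted. The label of a child depends only on its offset and on the label of its parent. So the labelled word is a fixed point of a substitution, and $P$ is morphic.

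Membership in $P$ is determined by the digits up to and including the first one outside $\{\underline0,\underline1\}$. If $n<|\tau^i(a)|$, then $d_i(n)=(a,0)$ is outside this set. Whenever $u(j)=a$, the position $n+|\tau^{i+1}(u[0,j))|$ has the same digits $d_0,\ldots,d_i$ as $n$. Thus every prefix of $P$ recurs with bounded gaps, and $P$ is strongly almost-periodic.

**Step 3: detecting a digit.** Let $(b_i)\in\{0,1,2\}^{\mathbb N}$ satisfy $b_i=0$ for $i<k$. Put $z_i=\sum_{j\ge i}t^{j-i}y_{b_j}$ and $z=z_0$. Each $z_i$ is a limit of points $n^\star$, so $|z_i|\le R$ and $|z_i-y_{b_i}|<r/4$. We claim the following.

(i) If no $b_i$ equals 2, then no $n\in P$ has $n\eta-z\in4\Pi$ modulo $\mathbb Z^2$.

(ii) If some $b_i$ equals 2, then some $n\in P$ has $n^\star-z\in4\Pi$.

For (i), let $n\in P$, and let $i$ be least with $d_i(n)\ne\underline{b_i}$. Then $i\ge k$ and $d_i(n)\in\{\underline0,\underline1\}\cup\mathcal D$. By (3), we have $n^\star-z=t^ix$, where $|x|\le2R$ and $|x'|\ge1-r-r/2>\frac12$. By the choice of $k$, the point $t^ix$ lies in $(-\frac12,\frac12)^2$ and satisfies $|(t^ix)'|>C|(t^ix)''|$. So it is not in $4\Pi+\mathbb Z^2$.

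For (ii), let $i$ be least with $b_i=2$. The open set $z_i+t^{-i}(4\Pi)$ has $z_i$ in its closure, so it meets the open ball of radius $r/2$ about $y_2$. This ball lies in $\mathcal R(a)$. The intersection therefore contains a point $n_1^\star$ with $u(n_1)=a$, and $d_0(n_1)\in\mathcal D$ by (3). Let $n$ be the descendant of $n_1$, $i$ generations down, whose first digits are $\underline{b_0},\ldots,\underline{b_{i-1}}$. Then $n\in P$ and $n^\star-z=t^i(n_1^\star-z_i)\in4\Pi$.

**Step 4: the rotation.** Define a decidable set $E=\bigcup_s\{N_s,N_s+4^{e_s}\}$ as follows. Take $N_s$ to be twice a power of 4, and greater than $s+4$ times the maximum of $k$, $4^{e_s}$ and all earlier elements. A difference between an element of the $s$th pair and an earlier element lies in $(\frac34N_s,\frac54N_s)$, so it is not a power of 4. Hence
$$E\cap(E+4^e)\ne\emptyset\iff e\in\mathsf{Halt}.\tag{4}$$
Put $\xi=\sum_{i\in E}t^ia^\star$, and $\xi_j=h^j\xi$ for $j=0,1,2$. We show that no non-trivial integer combination of the six standard coordinates of $\xi_0,\xi_1,\xi_2$ is algebraic.

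We have $\xi'=\sum_{i\in E}\lambda_1^{Mi}$ and $\xi''=\sum_{i\in E}\lambda_2^{Mi}$. Suppose that $\gamma_0+\gamma_1\xi'+\gamma_2\xi''=0$ with algebraic $\gamma_j$, and truncate both series before $N_s$. The result lies in a fixed number field and has bounded denominator. Its absolute value is $O(\lambda_1^{MN_s})$, and its conjugates are bounded by $\exp(O(N_s/s))$. Its norm tends to zero, so it vanishes for all large $s$. Subtracting consecutive truncations gives
$$\sum_{j=1,2}\gamma_j\lambda_j^{MN_s}\big(1+\lambda_j^{M4^{e_s}}\big)=0$$
for all large $s$. As $\lambda_1>\lambda_2$, this forces $\gamma_1=\gamma_2=0$.

Now suppose that $\sum_j\kappa_j\cdot\xi_j$ is algebraic, with $\kappa_j\in\mathbb Z^2$. Write $(f_1(x),f_2(x))=\sum_j\kappa_jx^j$. By the preceding paragraph,
$$f_1(\lambda_j)+(\lambda+\lambda_j)f_2(\lambda_j)=0\qquad(j=1,2).$$
If $f_2\ne0$, then the rational function $6+f_1/f_2$ exchanges $\lambda_1$ and $\lambda_2$, because the three roots sum to 6. The cubic field $\mathbb Q(\lambda_1)$ would then have an automorphism of order two, which is impossible. So $f_2=0$, and hence $f_1=0$.

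**Step 5: the reduction.** Put $o=\sum_{i\ge0}t^iy_0$. With membership understood modulo $\mathbb Z^2$, define
$$A_j=\{n:n\xi_j\in\Pi\}\quad(j=0,1,2),\qquad A_3=\{n:n(\eta-\xi_0-\xi_1-\xi_2)-o\in\Pi\}.$$
These predicates belong to $\mathcal T_{SA}$ and have computable parameters. They are computable by Lemma 2.5.

Given $e$, use the cubic equation satisfied by $h$ to compute integers $m_j$ with $1+t^{4^e}=m_0+m_1h+m_2h^2$. Let $(b_i)$ be the sum of the indicator sequences of $E$ and $E+4^e$. The point $z$ of Step 3 is then $o+\sum m_j\xi_j$. Consider the sentence stating that some $n\ge\max_jm_j$ satisfies
$$n\in P\cap A_3,\qquad n-m_j\in A_j\quad(j=0,1,2).\tag{5}$$

If (5) holds, then adding its four toric conditions gives $n\eta-z\in4\Pi$ modulo $\mathbb Z^2$. By (i) and (4), $e\in\mathsf{Halt}$.

Conversely, let $e\in\mathsf{Halt}$. By (ii), there are $\bar n\in P$ and $x\in\Pi$ with $\bar n^\star-z=4x$. Let $P_\ell$ be the set of positions that share their first $\ell$ digits with $\bar n$. For large $\ell$ we have $P_\ell\subseteq P$, and $n^\star-z$ is as close to $4x$ as we wish for all $n\in P_\ell$.

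The word $P_\ell$ is the image of $u$ under a non-erasing morphism, so it is morphic and strongly almost-periodic. By Step 4 and Lemmas 5.1 and 4.2, there are infinitely many $n\in P_\ell$ for which all three points $(n-m_j)\xi_j$ lie, modulo $\mathbb Z^2$, in a prescribed neighbourhood of $x$. The point tested by $A_3$ is then close to $4x-3x=x$ as well. So (5) holds, and the sentence is true exactly when $e\in\mathsf{Halt}$. ∎

## 6. Applications

### 6.1. Sturmian words and polynomial sequences

Every Sturmian word lies in $\mathcal T_{SA}$. By Corollary 4.4, any finite family of computable Sturmian words has a decidable MSO theory. This removes the independence hypothesis from [3, Thm. 6.2].

By Corollary 5.5, the MSO theory of $\langle\mathbb N;<\rangle$ remains decidable when we add the Thue–Morse word together with the predicates
$$\cos(n^2)>0,\qquad\lfloor n^3\pi\rfloor\text{ is even},\qquad\lfloor n^3\exp(1)\rfloor\text{ is even}.$$
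No conjecture on the relations between these constants is needed.

### 6.2. Sign patterns of linear recurrence sequences

The sign pattern of a simple linear recurrence sequence over the real algebraic numbers has a suffix that is an algebraic toric word [3, Thm. 6.6]. Changing finitely many letters does not affect decidability, and condition (2) holds as in the proof of Theorem 5.2. By Theorem 4.3, any finite family of such sign patterns, together with any almost-periodic morphic word, has a decidable MSO theory. The morphic word may be, for example, the Fibonacci or the Tribonacci word.

### 6.3. Sparse morphic predicates

Our results do not classify all morphic words. Theorem 5.4 applies to the powers of 2, but it chooses the rotations freely and so does not settle the case of algebraic rotations. It does not apply to the squares, whose gaps grow linearly.

**Open Problem.** Is $\mathrm{MSO}(\{n^2:n\in\mathbb N\},\alpha)$ decidable for every computable $\alpha\in\mathcal T_{SA}$?
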